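\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\title[The primes are not metric Poissonian: a short proof]{A short proof that the primes are not metric Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walker showed that, for almost every $\alpha$, the fractional parts $\{\alpha p\}$ over the primes do not have Poissonian pair correlations. His argument uses the circle method and a quantitative form of Khintchine's theorem with restricted denominators. We give a proof from first principles in which the only fact needed about the primes is that $\sum 1/p$ diverges. It takes a few lines given the classical theorem of Khintchine, of which we include a half-page proof.
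\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{A}=\{a_1<a_2<\cdots\}$ be a set of positive integers, put $A_N=\{a_1,\dots,a_N\}$, and write $\Vert x\Vert$ for the distance from $x$ to the nearest integer. The spacings of the points $\alpha A_N$ modulo $1$, on the scale $1/N$ of their mean gap, are measured by the pair correlation function
\[
F(\mathcal{A},\alpha,s,N):=\frac1N\,\#\Big\{(x,y)\in A_N^2:\ x\neq y,\ \Vert\alpha(x-y)\Vert\leqslant \frac sN\Big\}.
\]
The sequence $\alpha\mathcal{A}$ has \emph{Poissonian pair correlations} if, as for independent uniform random points,
\begin{equation}\label{poisson}
\lim_{N\to\infty}F(\mathcal{A},\alpha,s,N)=2s\qquad\text{for every }s>0.
\end{equation}
The set $\mathcal{A}$ is \emph{metric Poissonian} if \eqref{poisson} holds for almost every $\alpha\in[0,1]$.

Rudnick and Sarnak \cite{RS} established this property for the $k$th powers, $k\geqslant2$. General criteria are usually phrased in terms of the additive energy $E(A_N)$, the number of solutions of $x_1+x_2=x_3+x_4$ in $A_N$. The first half of the next theorem is due to Aistleitner, Larcher and Lewko, and the second half to Bourgain.

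\begin{Theorem}[\cite{ALL}]\label{energy}
If $E(A_N)\ll N^{3-\eta}$ for some $\eta>0$, then $\mathcal{A}$ is metric Poissonian. If $E(A_N)\neq o(N^3)$, then it is not.
\end{Theorem}

The primes have energy of order $N^3/\log N$, and so fall between the two cases. They were treated by Walker, in answer to a question of Nair.

\begin{Theorem}[\cite{Wa}]\label{walker}
The primes are not metric Poissonian. In fact, for the primes \eqref{poisson} fails for almost every $\alpha$.
\end{Theorem}

Walker looks for integers $n$ such that $\Vert n\alpha\Vert$ is very small and many multiples of $n$ have many representations as a difference of two primes. The circle method shows that most $n$ have the second property, and a theorem of Harman \cite[Theorem 4.2]{Har} shows that the two properties can be had at once. Bloom, Chow, Gafni and Walker used a simplified form of this method for random sets \cite[Theorem 1.6]{BCGW}. Zilberhertz \cite{Zi} followed a similar route for the sums of two squares, using sieve estimates and a theorem of Vaaler.

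The purpose of this paper is to show that no representations need to be counted.

\begin{Theorem}[Main Theorem]\label{main}
Let $\mathcal{A}$ be the set of primes, or any other set with $\sum_n 1/a_n=\infty$. Then for almost every $\alpha\in[0,1]$ there are infinitely many $N$ such that
\[
F(\mathcal{A},\alpha,\tfrac14,N)=F(\mathcal{A},\alpha,\tfrac34,N).
\]
In particular \eqref{poisson} fails for almost every $\alpha$, and $\mathcal{A}$ is not metric Poissonian.
\end{Theorem}

This contains Theorem \ref{walker}. It also applies to the sums of two squares and, almost surely, to the random sets just mentioned. The hypothesis is not far from optimal: it holds when $a_n\asymp n\log n\,(\log\log n)^C$ with $C\leqslant1$, whereas for each $C>2$ there are metric Poissonian sets of this growth \cite[Theorem 1.5]{BCGW}.

Walker's proof gives the additional information that $\limsup_N F>2s$ when $s$ is small. A few more lines recover this in a stronger form.

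\begin{Theorem}\label{unbounded}
Let $\mathcal{A}$ be as in Theorem \ref{main}. Then for almost every $\alpha\in[0,1]$ we have $\limsup_{N\to\infty}F(\mathcal{A},\alpha,s,N)=\infty$ for every $s>0$.
\end{Theorem}

Two ideas are taken from earlier work. The use of a Khintchine-type theorem to locate bad scales $N$ is Walker's. The observation that a very good rational approximation to $\alpha$ leaves a gap in the pair correlations goes back to Rudnick and Sarnak \cite[Remark 1.2]{RS}. The closest statement known to us is Borda's version of that remark \cite[Lemma 8]{Bo}: if $a_n\ll n^d$, and $\Vert q\alpha\Vert\ll q^{-d}$ for infinitely many $q$, then \eqref{poisson} fails. For the primes this requires $d>1$, and so it reaches only a null set of $\alpha$. Our point is that a gap appears as soon as $\Vert q\alpha\Vert<1/(4a_q)$, and that Khintchine's criterion for this inequality is exactly the divergence of $\sum 1/a_n$. We also note that Hauke has proved almost-everywhere failure for certain sequences with $a_n=o(n\log n)$ which nevertheless satisfy \eqref{poisson} for all badly approximable $\alpha$; see the account in \cite[Section 1]{Bo}.

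\section{Proof of Theorem \ref{main}}

We shall show that, for almost every $\alpha$, there are infinitely many $N$ for which $a_N\Vert N\alpha\Vert$ is small. For such $N$ every point of $\alpha A_N$ is very near a multiple of $1/N$. No two of the points can then be about $1/(2N)$ apart, which is incompatible with \eqref{poisson}.

We need two elementary facts, which we recall with their usual proofs.

\begin{Theorem}[Euler]\label{euler}
The sum of the reciprocals of the primes diverges.
\end{Theorem}

\begin{proof}
We have $\sum_{n\leqslant X}1/n\leqslant\prod_{p\leqslant X}(1-1/p)^{-1}\leqslant\exp\big(2\sum_{p\leqslant X}1/p\big)$.
\end{proof}

\begin{Theorem}[Dirichlet]\label{dirichlet}
For every real $\beta$ and every integer $N\geqslant1$ there is a reduced fraction $b/q$ with $1\leqslant q\leqslant N$ and $|\beta-b/q|<1/(qN)$.
\end{Theorem}

\begin{proof}
Two of the fractional parts $\{j\beta\}$, $0\leqslant j\leqslant N$, differ by less than $1/N$. Subtracting them gives $|q\beta-b|<1/N$ with $1\leqslant q\leqslant N$, and this remains true after dividing $b$ and $q$ by their greatest common divisor.
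\end{proof}

The following proposition is the divergence half of Khintchine's theorem \cite[Chapter VII, Theorem I]{Ca}, applied to the functions $\varepsilon/a_n$. A reader content to quote that theorem may go straight to the last proof of this section. We give a direct argument so that nothing is left to a citation. Its covering step is the standard one from the theory of ubiquitous systems (see \cite{BDV}).

\begin{Proposition}\label{khintchine}
If $a_1<a_2<\cdots$ are positive integers with $\sum_n1/a_n=\infty$, then $\liminf_{n\to\infty}a_n\Vert n\alpha\Vert=0$ for almost every $\alpha\in[0,1]$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{khintchine}]
If the lower limit is positive then $\alpha$ is irrational, and so $\inf_n a_n\Vert n\alpha\Vert>0$. It is therefore enough to show, for each $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, that the closed set
\[
B=\{\beta\in[0,1]:\ a_n\Vert n\beta\Vert\geqslant\varepsilon\text{ for all }n\geqslant1\}
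\]
is null. Suppose that it has measure $\delta>0$. Let $\mathcal{C}$ be the set of reduced fractions $b/q$ such that $|\beta-b/q|<1/q^2$ for some $\beta\in B$.

We first show that these fractions are well separated. Take distinct $b/q,\,c/r\in\mathcal{C}$ with $q\leqslant r$, and choose $\beta\in B$ with $|\beta-c/r|<1/r^2$. Since $1/r^2\leqslant 1/(qr)\leqslant|b/q-c/r|$, the definition of $B$ and the triangle inequality give
\[
\frac{\varepsilon}{ra_r}\leqslant\frac{\varepsilon}{qa_q}\leqslant\Big|\beta-\frac bq\Big|<2\,\Big|\frac bq-\frac cr\Big|.
\]
Hence the intervals with centre $b/q\in\mathcal{C}$ and radius $\varepsilon/(4qa_q)$ are pairwise disjoint. They all lie in $[-2,3]$, so
\begin{equation}\label{packing}
\sum_{b/q\in\mathcal{C}}\frac1{qa_q}<\infty.
\end{equation}

Now let $N\geqslant1$. By Theorem \ref{dirichlet}, each $\beta\in B$ satisfies $|\beta-b/q|<1/(qN)$ for some reduced $b/q$ with $q\leqslant N$, and this fraction lies in $\mathcal{C}$. For each $q$ the set $\{\beta\in[0,1]:\Vert q\beta\Vert<1/N\}$ has measure at most $2/N$, so the denominators $q\leqslant\delta N/4$ account for measure at most $\delta/2$. The other fractions cover the rest of $B$, whence
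\[
\frac\delta2\leqslant\sum_{\substack{b/q\in\mathcal{C}\\ q\leqslant N<4q/\delta}}\frac2{qN}.
\]
Divide by $a_N$ and sum over $N$. A given fraction $b/q$ occurs for at most $4q/\delta$ values of $N$, and contributes at most $2/(q^2a_q)$ each time. Thus
\[
\frac\delta2\sum_{N\geqslant1}\frac1{a_N}\leqslant\frac8\delta\sum_{b/q\in\mathcal{C}}\frac1{qa_q}.
\]
The left-hand side is infinite, contradicting \eqref{packing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{euler}, the primes are among the sets with $\sum_n 1/a_n=\infty$. So by Proposition \ref{khintchine}, for almost every $\alpha$ there are infinitely many $N$ with $a_N\Vert N\alpha\Vert<\frac14$. Take such an $N$, let $x,y\in A_N$, and put $t=N\Vert\alpha(x-y)\Vert$. Then $t\equiv\pm(x-y)N\alpha\pmod 1$, so
\[
\Vert t\Vert\leqslant|x-y|\,\Vert N\alpha\Vert\leqslant a_N\Vert N\alpha\Vert<\tfrac14 .
\]
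Hence $t\notin[\frac14,\frac34]$, and $F(\mathcal{A},\alpha,\frac14,N)$ and $F(\mathcal{A},\alpha,\frac34,N)$ count the same pairs. Being equal for infinitely many $N$, they cannot tend to $\frac12$ and $\frac32$ respectively, as \eqref{poisson} would require.
\end{proof}

\section{Proof of Theorem \ref{unbounded}}

Above, the number of points was equal to the denominator of the approximation. If we take $k$ times as many points, then many of them must cluster together.

\begin{proof}[Proof of Theorem \ref{unbounded}]
For each integer $k\geqslant1$ we have $\sum_q1/a_{kq}\geqslant\frac1k\sum_{n\geqslant k}1/a_n=\infty$. Applying Proposition \ref{khintchine} to each of the sequences $(a_{kq})_{q\geqslant1}$, we see that almost every $\alpha$ satisfies $\liminf_{q\to\infty}a_{kq}\Vert q\alpha\Vert=0$ for all $k$.

Fix such an $\alpha$, and let $s>0$ and $k\geqslant1$. Take any of the infinitely many $q$ with $a_{kq}\Vert q\alpha\Vert\leqslant s/k$, and put $N=kq$. If $x,y\in A_N$ are congruent modulo $q$, then
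\[
\Vert\alpha(x-y)\Vert\leqslant\frac{|x-y|}{q}\,\Vert q\alpha\Vert\leqslant\frac{a_N}{q}\,\Vert q\alpha\Vert\leqslant\frac sN.
\]
Let $n_1,\dots,n_q$ count the elements of $A_N$ in the residue classes modulo $q$. By Cauchy--Schwarz, the number of ordered congruent pairs with $x\neq y$ is
\[
\sum_{j=1}^q n_j^2-N\geqslant\frac{N^2}q-N=(k-1)N.
\]
So $F(\mathcal{A},\alpha,s,N)\geqslant k-1$ for infinitely many $N$. Since $k$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
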